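\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the smoothing effect for the Kac equation]{A short proof of the Gelfand-Shilov and Gevrey smoothing effect for the inhomogeneous non-cutoff Kac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Morimoto, Pravda-Starov and Xu showed that small fluctuations around the Maxwellian in the spatially inhomogeneous non-cutoff Kac equation instantly acquire Gelfand-Shilov regularity in velocity and Gevrey regularity in position. We give an elementary and self-contained proof of their theorem. The collision term is bounded by the binomial formula, the hypoelliptic estimate follows from two telescoping sums, and one contraction yields existence and smoothing together.
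\end{abstract}

\maketitle

\section{Introduction}

When the cross section of a kinetic equation is not integrable at small angles, collisions act as a fractional diffusion in velocity and solutions become smoother than their data. Desvillettes~\cite{D95} discovered this effect on Kac's one-dimensional model. For spatially homogeneous solutions of that model, Gevrey smoothing was obtained in~\cite{LX}, and Gelfand-Shilov smoothing near equilibrium in~\cite{LMPX3}. In the inhomogeneous case, regularity in position has to come from the interplay of collisions and transport. See Bouchut~\cite{Bou} for this mechanism and \cite{AMUXY} for its use in the $C^\infty$ theory of the Boltzmann equation.

Gelfand-Shilov and Gevrey smoothing for the inhomogeneous Kac equation, with index $1+\frac1{2s}$, is the main theorem of Lerner, Morimoto, Pravda-Starov and Xu~\cite{LMPX}. Cao, Li, Xu and Xu~\cite{CLXX} treated data in a critical Besov space, with a smaller index in velocity, building on the coefficient bounds and regularized weights of~\cite{LMPX}. Cai, Cao and Xu~\cite{CCX} reach the index $\max(1,\frac1{2s})$, taking the existence and regularity results of \cite{LMPX,CLXX} as their starting point. Related results for the Boltzmann equation are in \cite{CHLZ,CLX,LLW}. The aim of the present article is to prove the theorem of~\cite{LMPX} from the definitions by a short argument. The later improvements of the index are not addressed.

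The equation is $\partial_tf+v\partial_xf=K(f,f)$, with $(x,v)\in\R^2$ and
$$K(f,g)=\int_{|\theta|\le\frac\pi4}\beta(\theta)\int_\R\big(f(v_*')g(v')-f(v_*)g(v)\big)\,dv_*\,d\theta,\qquad v'+iv_*'=e^{i\theta}(v+iv_*),$$
the integral in $\theta$ being a principal value. We assume that $\beta$ is even and measurable and that, for some $0<s<1$ and $\kappa\ge1$,
\begin{equation}\label{beta}
\kappa^{-1}|\theta|^{-1-2s}\le\beta(\theta)\le\kappa|\theta|^{-1-2s},\qquad 0<|\theta|\le\tfrac\pi4 .
\end{equation}
This covers the cross section $|\cos\frac\theta2|\,|\sin\frac\theta2|^{-1-2s}$ of~\cite{LMPX}. With $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$ and $f=\mu+\sqrt\mu\,g$, the problem becomes
\begin{equation}\label{kac}
\begin{cases}
\partial_tg+v\partial_xg+\cK g=\Gamma(g,g),\\
g|_{t=0}=\gin,
\end{cases}
\end{equation}
where
$$\Gamma(f,g)=\mu^{-1/2}K(\sqrt\mu f,\sqrt\mu g),\qquad \cK g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).$$
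We set $\jp\xi=(1+\xi^2)^{1/2}$ and
$$\cH=-\partial_v^2+\frac{v^2}4,\qquad \Lambda=\sqrt\cH+\jp{D_x},\qquad \sigma=\frac{2s}{2s+1}.$$
Throughout, $\|u\|=\|\jp{D_x}u\|_{L^2(\R^2_{x,v})}$ is the norm of the space $H^{(1,0)}=H^1(\R_x,L^2(\R_v))$, and $L^p_T$ stands for $L^p([0,T],H^{(1,0)})$. Weak solutions are understood in the sense of distributions, as in~\cite{LMPX}; see Section~\ref{weak}.

\begin{theorem}\label{main}
Let $0<T<+\infty$ and assume \eqref{beta}. There are constants $\varepsilon_0>0$, $c_0>1$ and $C>1$ with the following property. If $\|\gin\|\le\varepsilon_0$, then \eqref{kac} has a weak solution $g\in C([0,T],H^{(1,0)})$ such that
\begin{equation}\label{energy}
\|g\|_{L^\infty_T}+\|\cH^{s/2}g\|_{L^2_T}\le c_0\|\gin\|,
\end{equation}
and $g$ is the only weak solution for which the left-hand side is finite. It is smooth for $t>0$, and for all $0<t\le T$ and all integers $k,l,p\ge0$,
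\begin{align}
\|\Lambda^kg(t)\|&\le\frac{C^{k+1}}{t^{\frac{2s+1}{2s}k}}\,(k!)^{\frac{2s+1}{2s}}\,\|\gin\|,\label{GS}\\
\|v^k\partial_v^l\partial_x^pg(t)\|_{L^\infty(\R^2)}&\le\frac{C^{k+l+p+1}}{t^{\frac{2s+1}{2s}(k+l+p+1)}}\,(k!\,l!\,p!)^{\frac{2s+1}{2s}}\,\|\gin\|.\label{pointwise}
\end{align}
\end{theorem}

Thus $g(t)$ lies in the Gelfand-Shilov class $S^{1/\sigma}_{1/\sigma}$ in $v$ and in the Gevrey class $G^{1/\sigma}$ in $x$. Theorem~\ref{main} contains \cite[Theorem~1.1]{LMPX}. There the power of $t$ in \eqref{pointwise} is $\frac{2s+1}{2s}(k+l+p+3)$ plus an arbitrary positive number, which is a weaker bound since $t\le T$.

The proof works with Hermite coefficients and departs from that of~\cite{LMPX} in three places.

First, the coefficients $\alpha_{k,l}$ of $\Gamma$ are not estimated individually, as they are in~\cite{LMPX} by Stirling's formula in four regimes. The binomial formula bounds the sum of their squares on each level $k+l=n$. The resulting bilinear estimate is weaker than the trilinear one of~\cite{LMPX}, but it suffices.

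Second, we use neither the Weyl symbol of $\cK$, nor symbolic calculus, nor the G\aa rding inequality. We sum two identities over the Hermite modes below a level $m$ chosen by the pigeonhole principle. Letting $m\to\infty$ gives the energy identity for weak solutions, and taking $m$ of order $|\xi|^{2/(2s+1)}$ gives the gain of regularity in $x$.

Third, we solve directly the equation for $e^{\delta t\Lambda^\sigma}g$, in which the terms created by the weight are small perturbations. No weight has to be regularized, and no second energy estimate is needed.

Several ingredients are borrowed. The Hermite expansion of Kac's operator is classical \cite{Kac,Gru}, and the formula we use is \cite[Lemma~2.1]{LMPX}. The weight $e^{\delta t\Lambda^\sigma}$, the subadditivity of its exponent and the estimate of its commutator with $v$ come from~\cite{LMPX}. Exponential Fourier weights go back to Foias and Temam~\cite{FT}, and Lemari\'e-Rieusset~\cite{LR} put them inside a fixed point argument. The gain in Lemma~\ref{hypo} is of the kind found by Bouchut~\cite{Bou}; see Alexandre~\cite{Al} for elementary proofs on related models. Our functional $\sum_{n\le m}J_n$ is a truncation of $(D_vu,u)$, so it is a discrete version of the multipliers of \cite{HP,LMPX} and of the mixed term of hypocoercivity~\cite{Vil}. The quantity $\xi J_n$ is known in plasma physics as the Hermite flux \cite{ZS,PD}. Everything that we use from these works is proved below.

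Section~\ref{collision} deals with the collision operator and Section~\ref{linear} with the hypoelliptic estimate. The solution is constructed in Section~\ref{existence}, and its regularity is read off in Section~\ref{smoothing}. An appendix (Section~\ref{appendix}) recalls the Hermite basis $(\psi_n)_{n\ge0}$ and the definitions of $\Gamma$ and of weak solutions. The letter $C$ denotes constants depending only on $s$, $\kappa$ and $T$.

\section{Estimates on the Kac collision operator}\label{collision}

\subsection{The collision operator in the Hermite basis}
For $k,l\ge0$, let
$$b_{k,l}(\theta)=\binom{k+l}{k}^{1/2}\sin^k\theta\,\cos^l\theta,\qquad
\alpha_{k,l}=\begin{cases}\displaystyle\int_{|\theta|\le\frac\pi4}\beta(\theta)\big(b_{k,l}(\theta)-b_{k,l}(0)\big)\,d\theta&\text{if $k$ is even},\\[2mm] 0&\text{if $k$ is odd}.\end{cases}$$

\begin{lemma}\label{coeff}
For $f,g\in\mathscr S(\R_v)$ and $n\ge0$,
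\begin{equation}\label{gamma}
(\Gamma(f,g),\psi_n)=\sum_{k+l=n}\alpha_{k,l}\,(f,\psi_k)(g,\psi_l),
\end{equation}
and
\begin{equation}\label{squares}
\sum_{k+l=n}\alpha_{k,l}^2\le Cn^{2s}.
\end{equation}
Moreover $\cK\psi_n=\lambda_n\psi_n$, where
\begin{equation}\label{eigen}
0\le\lambda_n\le Cn^s,\qquad (n+\tfrac12)^s\le C(1+\lambda_n).
\end{equation}
\end{lemma}

\begin{proof}
We have $v=v'\cos\theta+v_*'\sin\theta$ and $\psi_0(v)\psi_0(v_*)=\psi_0(v')\psi_0(v_*')$. Comparing powers of $z$ in the generating function \eqref{gen} therefore gives
$$\psi_0(v_*)\psi_n(v)=\sum_{k+l=n}b_{k,l}(\theta)\,\psi_k(v_*')\psi_l(v').$$
Pair \eqref{Gammadef} with $\psi_n$ and use this identity. Since $dv\,dv_*=dv'dv_*'$, and since $b_{k,l}$ is odd for odd $k$, we obtain \eqref{gamma}.

The numbers $b_{k,n-k}(\theta)^2$, $0\le k\le n$, are the binomial probabilities with parameter $\sin^2\theta$. They add up to $1$, and
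$$\sum_{k\ge2}b_{k,n-k}(\theta)^2\le\sum_k\binom k2b_{k,n-k}(\theta)^2=\binom n2\sin^4\theta\le n^2\theta^4 .$$
Also $0\le1-\cos^n\theta\le\min(1,n\theta^2)$. Hence the vector $\big(b_{k,n-k}(\theta)-b_{k,n-k}(0)\big)_{k\text{ even}}$ has Euclidean norm at most $\sqrt2\min(1,n\theta^2)$. By Minkowski's inequality,
$$\Big(\sum_{k+l=n}\alpha_{k,l}^2\Big)^{1/2}\le C\int_0^\infty\min(1,n\theta^2)\,\frac{d\theta}{\theta^{1+2s}}\le Cn^s .$$

As $\sqrt\mu=\psi_0$, formula \eqref{gamma} gives $\cK\psi_n=\lambda_n\psi_n$ with $\lambda_n=-\alpha_{0,n}-\alpha_{n,0}$, so $|\lambda_n|\le Cn^s$. We have $\lambda_n\ge0$ because $\cos^n\theta\le1$ for all $n$, and $\cos^n\theta+\sin^n\theta\le1$ for even $n\ge2$. Finally, let $n\ge1$. For $\frac1{2\sqrt n}\le\theta\le\frac\pi4$ we have $\cos^n\theta\le e^{-n\theta^2/2}\le e^{-1/8}$, so that $-\alpha_{0,n}\ge n^s/C$ by \eqref{beta}. On the other hand $\alpha_{n,0}\le\int\beta\sin^2\theta\,d\theta\le C$. This proves \eqref{eigen}.
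\end{proof}

\subsection{Bilinear estimates with exponential weights}
For a function $u(x,v)$, we write $u_n(\xi)$ for the Fourier transform in $x$ of $(u(x,\cdot),\psi_n)$, with the convention $u_{-1}=0$. Then
$$\|u\|^2=\sum_{n\ge0}\|u_n\|_*^2,\qquad\text{where}\quad\|a\|_*^2=\frac1{2\pi}\int_\R\jp\xi^2|a(\xi)|^2d\xi .$$
Since $H^1(\R)$ is an algebra, $\|\,|a|*|b|\,\|_*\le C\|a\|_*\|b\|_*$. The operator $\Lambda^\sigma$ multiplies $u_n(\xi)$ by
$$\rho_n(\xi)=\Big(\sqrt{n+\tfrac12}+\jp\xi\Big)^\sigma .$$
The functions $\jp\cdot$, $\sqrt{\cdot}$ and $y\mapsto y^\sigma$ are subadditive, so
\begin{equation}\label{subadd}
\rho_{k+l}(\xi)\le\rho_k(\xi-\zeta)+\rho_l(\zeta).
\end{equation}
For $\tau\ge0$ we define $\Gamma_\tau(f,g)=e^{\tau\Lambda^\sigma}\Gamma(e^{-\tau\Lambda^\sigma}f,e^{-\tau\Lambda^\sigma}g)$ through its coefficients,
$$\Gamma_\tau(f,g)_n(\xi)=\frac1{2\pi}\sum_{k+l=n}\alpha_{k,l}\int_\R e^{\tau(\rho_n(\xi)-\rho_k(\xi-\zeta)-\rho_l(\zeta))}f_k(\xi-\zeta)\,g_l(\zeta)\,d\zeta .$$

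\begin{lemma}\label{bilinear}
For all $\tau\ge0$ and $f,g\in H^{(1,0)}$,
\begin{align}
\|\cH^{-s}\Gamma_\tau(f,g)\|&\le C\|f\|\,\|g\|,\label{bil0}\\
\|\cH^{-s/2}\Gamma_\tau(f,g)\|&\le C\big(\|\cH^{s/2}f\|\,\|g\|+\|f\|\,\|\cH^{s/2}g\|\big).\label{bil1}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{subadd} the exponential factor is at most $1$. The Cauchy-Schwarz inequality and \eqref{squares} then give
$$\|\Gamma_\tau(f,g)_n\|_*^2\le C\Big(\sum_{k+l=n}|\alpha_{k,l}|\,\|f_k\|_*\|g_l\|_*\Big)^2\le C(n+\tfrac12)^{2s}\sum_{k+l=n}\|f_k\|_*^2\|g_l\|_*^2 .$$
Dividing by $(n+\frac12)^{2s}$ and summing gives \eqref{bil0}. For \eqref{bil1}, divide by $(n+\frac12)^s$ instead and use $(n+\frac12)^s\le(k+\frac12)^s+(l+\frac12)^s$.
\end{proof}

By \eqref{gamma} and \eqref{bil0}, $\Gamma_0$ is the continuous extension of $\Gamma$ to $H^{(1,0)}\times H^{(1,0)}$. We keep the notation $\Gamma$ for it.

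\section{Hypoelliptic estimate for the linear Kac operator}\label{linear}

In this section the frequency $\xi\in\R$ is fixed. By \eqref{ladder}, the equation $\partial_tu+v\partial_xu+\cK u=F$ takes the form
\begin{equation}\label{system}
u_n'+i\xi\big(\sqrt n\,u_{n-1}+\sqrt{n+1}\,u_{n+1}\big)+\lambda_nu_n=F_n,\qquad u_n(0)=a_n,\qquad n\ge0.
\end{equation}
A solution of \eqref{system} is a sequence of absolutely continuous functions on $[0,T]$ satisfying these equations almost everywhere. We put $w_n=(n+\frac12)^s+\jp\xi^\sigma$ and, for a sequence $a=(a_n)$,
$$|a|^2=\sum_n|a_n|^2,\qquad|a|_s^2=\sum_n(n+\tfrac12)^s|a_n|^2,\qquad|a|_\pm^2=\sum_nw_n^{\pm1}|a_n|^2 .$$
Note that
\begin{equation}\label{equiv}
|a|_s^2\le|a|_+^2\le3\jp\xi^\sigma|a|_s^2 .
\end{equation}

\begin{lemma}\label{hypo}
Suppose that $|a|$ and $\int_0^T|F|_-^2dt$ are finite. Every solution $u$ of \eqref{system} with $\int_0^T|u|_s^2dt<\infty$ belongs to $C([0,T],\ell^2)$ and satisfies
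\begin{equation}\label{maxreg}
\sup_{[0,T]}|u|^2+\int_0^T|u|_+^2\,dt\le C\Big(|a|^2+\int_0^T|F|_-^2\,dt\Big),
\end{equation}
with $C$ independent of $\xi$.
\end{lemma}

\begin{proof}
Set
$$D=\int_0^T|u|_s^2\,dt,\qquad A=|a|^2+\int_0^T|F|_-|u|_+\,dt,\qquad f_n=F_n-\lambda_nu_n .$$
Both $D$ and $A$ are finite, by \eqref{equiv}.

\smallskip
\emph{Two telescoping sums.} Let
$$J_n=\sqrt n\,\im(u_n\bar u_{n-1}),\qquad R_n=\sqrt{n(n+1)}\,\re(u_{n+1}\bar u_{n-1}),$$
so that $J_0=R_0=0$. Differentiating and inserting \eqref{system}, we find
\begin{align*}
\tfrac12(|u_n|^2)'&=\xi(J_{n+1}-J_n)+\re(f_n\bar u_n),\\
J_n'&=\xi\big(n|u_n|^2-n|u_{n-1}|^2-R_n+R_{n-1}\big)+\sqrt n\,\im(f_n\bar u_{n-1}+u_n\bar f_{n-1}).
\end{align*}
Sum the first identity over $0\le n<m$ and the second over $1\le n\le m$:
\begin{align}
\frac12\frac d{dt}\sum_{n<m}|u_n|^2&=\xi J_m+\sum_{n<m}\re(f_n\bar u_n),\label{tel1}\\
\xi\sum_{n<m}|u_n|^2&=\xi\big(m|u_m|^2-R_m\big)-\frac d{dt}\sum_{n=1}^mJ_n+\sum_{n=1}^m\sqrt n\,\im(f_n\bar u_{n-1}+u_n\bar f_{n-1}).\label{tel2}
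\end{align}

\smallskip
\emph{Choice of the level $m$.} The boundary terms $J_m$ and $m|u_m|^2-R_m$ are at most $mq_m$ in absolute value, where $q_m=|u_{m-1}|^2+|u_m|^2+|u_{m+1}|^2$. For every integer $N\ge1$,
\begin{equation}\label{tail}
\int_0^T\sum_{n\ge N}|u_n|^2\,dt\le N^{-s}D .
\end{equation}
So the $N$ numbers $\int_0^Tq_m\,dt$, $N<m\le2N$, add up to at most $3N^{-s}D$, and we can choose $m=m(N)$ with
\begin{equation}\label{level}
N<m\le2N,\qquad\int_0^Tmq_m\,dt\le6N^{-s}D .
\end{equation}

\smallskip
\emph{The energy identity.} Integrate \eqref{tel1} with $m=m(N)$ and let $N\to\infty$. The boundary term tends to $0$ by \eqref{level}, so for every $t\in[0,T]$,
\begin{equation}\label{identity}
|u(t)|^2+2\int_0^t\sum_n\lambda_n|u_n|^2\,dt'=|a|^2+2\re\int_0^t\sum_nF_n\bar u_n\,dt' .
\end{equation}
Thus $|u|$ is continuous. As each $u_n$ is continuous too, $u\in C([0,T],\ell^2)$. From \eqref{identity} and \eqref{eigen} we get
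\begin{equation}\label{basic}
\sup_{[0,T]}|u|^2+D\le CA .
\end{equation}

\smallskip
\emph{The gain in $\xi$.} Let $|\xi|\ge1$. We have $\sum_{n=1}^m|J_n|\le\sqrt m\,|u|^2$. The last sum in \eqref{tel2} is bounded by $C\sqrt m\,(|F|_-|u|_++|u|_s^2)$, since $\lambda_n\le Cn^s$ and the weights of neighbouring modes are comparable. Integrating \eqref{tel2} over $[0,T]$ with $m=m(N)$, and using \eqref{level} and \eqref{basic}, we obtain
$$|\xi|\int_0^T\sum_{n<m}|u_n|^2\,dt\le C\big(|\xi|N^{-s}+\sqrt N\big)A .$$
Divide by $|\xi|$, add \eqref{tail} and take $N=\lceil|\xi|^{2/(2s+1)}\rceil$. This gives
$$\int_0^T|u|^2\,dt\le C\Big(N^{-s}+\frac{\sqrt N}{|\xi|}\Big)A\le C\jp\xi^{-\sigma}A .$$
For $|\xi|\le1$ the final bound already follows from \eqref{basic}. Together with \eqref{basic}, it shows that the left-hand side of \eqref{maxreg} is at most $CA$. Finally, $CA\le C|a|^2+\frac{C^2}2\int_0^T|F|_-^2dt+\frac12\int_0^T|u|_+^2dt$, and the last term, which is finite, can be absorbed.
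\end{proof}

\section{Existence and uniqueness}\label{existence}

Let $W=\cH^s+\jp{D_x}^\sigma$, the operator that multiplies $u_n(\xi)$ by $w_n$. We use the Banach spaces $E$, $X$ and $Y$ defined by the norms
$$\|u\|_E=\|u\|_{L^\infty_T}+\|\cH^{s/2}u\|_{L^2_T},\qquad\|u\|_X=\|u\|_{L^\infty_T}+\|W^{1/2}u\|_{L^2_T},\qquad\|F\|_Y=\|W^{-1/2}F\|_{L^2_T}.$$
Since $W\ge\cH^s$, we have $\|u\|_E\le\|u\|_X$ and $\|F\|_Y\le\|\cH^{-s/2}F\|_{L^2_T}$.

\subsection{The linear equation}

\begin{proposition}\label{solve}
For $\uin\in H^{(1,0)}$ and $F\in Y$, the problem
\begin{equation}\label{lin}
\partial_tu+v\partial_xu+\cK u=F,\qquad u|_{t=0}=\uin,
\end{equation}
has exactly one weak solution $u=S(\uin,F)$ in $E$. It belongs to $C([0,T],H^{(1,0)})$, and
\begin{equation}\label{C0}
\|S(\uin,F)\|_X\le C_0\big(\|\uin\|+\|F\|_Y\big),
\end{equation}
where $C_0\ge1$ depends only on $s$, $\kappa$ and $T$.
\end{proposition}

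\begin{proof}
By Section~\ref{weak}, \eqref{lin} means that \eqref{system} holds for almost every $\xi$, with $a_n=\uin_n(\xi)$. For almost every $\xi$ the data satisfy the assumptions of Lemma~\ref{hypo}, and so does any solution in $E$. This gives uniqueness.

For existence, fix such a $\xi$. Let $u^M$ solve the finite linear system obtained from \eqref{system} by keeping the equations with $n<M$ and setting $u^M_n=0$ for $n\ge M$. It satisfies \eqref{tel1} with $m=M$ and $J_M=0$, hence also \eqref{basic}. By \eqref{equiv}, $\int_0^T|u^M|_s^2dt$ is then bounded independently of $M$. Each equation involves only three unknowns, so every weak limit point of $(u^M)$ for this norm solves \eqref{system}, integrated in time. By Lemma~\ref{hypo} there is only one such limit point $u$, so the whole sequence converges weakly. The integrated equations then give $u_n^M(t)\to u_n(t)$ for every $t$, which shows that $u_n$ is measurable in $(t,\xi)$.

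Multiplying \eqref{maxreg} by $\jp\xi^2$ and integrating in $\xi$ gives \eqref{C0}. Continuity in time follows by dominated convergence.
\end{proof}

\subsection{The equation for the weighted unknown}
Let $0<\delta\le1/T$ and put $g=e^{-\delta t\Lambda^\sigma}u$, that is, $g_n=e^{-\delta t\rho_n}u_n$. Coefficient by coefficient, \eqref{kac} is equivalent to
\begin{equation}\label{conj}
\partial_tu+v\partial_xu+\cK u=Bu+\Gamma_{\delta t}(u,u),\qquad u|_{t=0}=\gin,
\end{equation}
where
$$(Bu)_n=\delta\rho_nu_n+i\xi\sqrt n\,\big(1-e^{\delta t(\rho_n-\rho_{n-1})}\big)u_{n-1}+i\xi\sqrt{n+1}\,\big(1-e^{\delta t(\rho_n-\rho_{n+1})}\big)u_{n+1}.$$

\begin{lemma}\label{perturb}
There are constants $C_1,C_2>0$ such that, for all $0\le\delta\le1/T$,
$$\|Bu\|_Y\le C_1\delta\|u\|_X,\qquad\|\Gamma_{\delta t}(u,\tilde u)\|_Y\le C_2\|u\|_E\|\tilde u\|_E .$$
\end{lemma}

\begin{proof}
The second bound follows from \eqref{bil1}. For the first, the mean value theorem gives, for $n\ge1$,
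$$0\le\rho_n-\rho_{n-1}\le\jp\xi^{\sigma-1}\Big(\sqrt{n+\tfrac12}-\sqrt{n-\tfrac12}\Big)\le\frac{\jp\xi^{\sigma-1}}{\sqrt n}\le1 .$$
We also have $\rho_n\le(n+\frac12)^{\sigma/2}+\jp\xi^\sigma\le2w_n$, and $|1-e^y|\le2|y|$ for $|y|\le1$. Therefore
$$|(Bu)_n|\le2\delta w_n|u_n|+2\delta T\jp\xi^\sigma\big(|u_{n-1}|+|u_{n+1}|\big).$$
Since $\jp\xi^\sigma\le w_j$ for every $j$, this yields $|Bu|_-\le(2+4T)\delta|u|_+$.
\end{proof}

We now fix the constants:
$$\delta=\min\Big(\frac1T,\frac1{4C_0C_1}\Big),\qquad c_0=2C_0,\qquad\varepsilon_0=\frac1{8C_0C_2c_0}.$$
Let $\|\gin\|\le\varepsilon_0$ and $r=c_0\|\gin\|$, so that $C_0C_2r\le\frac18$. Consider the map
$$\Phi(u)=S\big(\gin,\,Bu+\Gamma_{\delta t}(u,u)\big)$$
on the closed ball of radius $r$ in $X$. By \eqref{C0} and Lemma~\ref{perturb}, for $u$ and $\tilde u$ in this ball,
$$\|\Phi(u)\|_X\le\frac r2+\frac r4+\frac r8\le r,\qquad\|\Phi(u)-\Phi(\tilde u)\|_X\le\Big(\frac14+\frac28\Big)\|u-\tilde u\|_X .$$
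So $\Phi$ has a fixed point $u$, which is continuous in time and solves \eqref{conj}. Then $g=e^{-\delta t\Lambda^\sigma}u$ is a weak solution of \eqref{kac} in $C([0,T],H^{(1,0)})$. It satisfies $\|g\|_E\le\|u\|_X\le r$, which is \eqref{energy}, as well as
\begin{equation}\label{exp}
\|e^{\delta t\Lambda^\sigma}g(t)\|\le c_0\|\gin\|,\qquad0\le t\le T .
\end{equation}

\subsection{Uniqueness}
Let $\tilde g\in E$ be any weak solution of \eqref{kac}, and let $d=\tilde g-g$. By Proposition~\ref{solve} and Lemma~\ref{perturb} (with $0$ in place of $\delta$),
$$d=S\big(0,\Gamma(g,d)+\Gamma(d,g)+\Gamma(d,d)\big).$$
In particular $d$ is continuous in time. The norm $y(\tau)$ of $d$ in the space $E$ on $[0,\tau]$ is thus a continuous function of $\tau$, with $y(0)=0$. Cutting off the source at time $\tau$ does not change $d$ on $[0,\tau]$, so the same two estimates give
$$y(\tau)\le C_0C_2\big(2r+y(\tau)\big)y(\tau)\le\tfrac14y(\tau)+C_0C_2\,y(\tau)^2 .$$
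Hence $y$ takes no value strictly between $0$ and $3/(4C_0C_2)$. It therefore vanishes identically, and $\tilde g=g$.

\section{Gelfand-Shilov and Gevrey estimates}\label{smoothing}

It remains to extract \eqref{GS} and \eqref{pointwise} from \eqref{exp}. Let $0<t\le T$, $y\ge0$, and let $j\ge0$ be an integer. Apply $z^j\le j!\,e^z$ to $z=\sigma\delta t(y+\sqrt j)^\sigma$ and raise the result to the power $1/\sigma$. Since $\delta t(y+\sqrt j)^\sigma\le\delta ty^\sigma+j$, we get
$$(y+\sqrt j)^j\le e^j(\sigma\delta t)^{-j/\sigma}(j!)^{1/\sigma}e^{\delta ty^\sigma}.$$
Hence, by \eqref{exp},
\begin{equation}\label{powers}
\|(\Lambda+\sqrt j)^jg(t)\|\le C^{j+1}t^{-j/\sigma}(j!)^{1/\sigma}\|\gin\|,
\end{equation}
which contains \eqref{GS}.

Next, let $Z$ be a product of $m$ factors, each equal to $v$ or $\partial_v$. By \eqref{ladder}, $Z$ is a combination of $2^m$ products of $m$ operators $A_\pm$, with coefficients of modulus at most $1$. Each such product shifts the index of $\psi_n$ by a fixed amount and multiplies it by at most $(n+m)^{m/2}$. With $j=m+p$, it follows that
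\begin{equation}\label{words}
\|Z\partial_x^pg(t)\|\le2^m\|(\sqrt\cH+\sqrt m)^m\jp{D_x}^pg(t)\|\le2^j\|(\Lambda+\sqrt j)^jg(t)\| .
\end{equation}
The function $\jp\xi^{-1}\jp\eta^{-1}$ is in $L^2(\R^2)$, so Fourier inversion gives $\|h\|_{L^\infty(\R^2)}\le C(\|h\|+\|\partial_vh\|)$. Take $h=v^k\partial_v^l\partial_x^pg(t)$, and use \eqref{words} and \eqref{powers} with $j=k+l+p$ and with $j=k+l+p+1$. Since $t\le T$ and $(k+l+p+1)!\le6^{k+l+p}k!\,l!\,p!$, we obtain \eqref{pointwise}. In particular $g(t)\in C^\infty(\R^2)$.

The solution is also smooth in time. Indeed $\rho_n\ge1$, so \eqref{subadd} gives $\rho_{k+l}(\xi)\le2\rho_k(\xi-\zeta)\rho_l(\zeta)$. The proof of \eqref{bil0} then shows that $\Gamma$ is continuous on the Fr\'echet space defined by the norms $\|\Lambda^j\cdot\|$, $j\ge0$. So are $\cK$ and $v\partial_x$. The function $g=e^{-\delta t\Lambda^\sigma}u$ is continuous from $(0,T]$ to that space, hence $C^\infty$ by \eqref{kac} and induction. This completes the proof of Theorem~\ref{main}.

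\section{Appendix}\label{appendix}

\subsection{The Hermite basis}
Let $A_\pm=\frac v2\mp\partial_v$, $\psi_0=\sqrt\mu$ and $\psi_n=A_+^n\psi_0/\sqrt{n!}$. These functions form an orthonormal basis of $L^2(\R)$, with $\cH\psi_n=(n+\frac12)\psi_n$. We use the standard identities
\begin{equation}\label{ladder}
A_+\psi_n=\sqrt{n+1}\,\psi_{n+1},\qquad A_-\psi_n=\sqrt n\,\psi_{n-1},\qquad v=A_++A_-,\qquad\partial_v=\tfrac12(A_--A_+),
\end{equation}
and
\begin{equation}\label{gen}
\sum_{n\ge0}\frac{z^n}{\sqrt{n!}}\,\psi_n(v)=\psi_0(v)\,e^{zv-z^2/2}.
\end{equation}

\subsection{The collision integral}
Since $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$, the definition of $\Gamma$ reads, for $f,g\in\mathscr S(\R)$,
\begin{equation}\label{Gammadef}
\Gamma(f,g)(v)=\lim_{\varepsilon\to0}\int_{\varepsilon\le|\theta|\le\frac\pi4}\beta(\theta)\int_\R\psi_0(v_*)\big(f(v_*')g(v')-f(v_*)g(v)\big)\,dv_*\,d\theta .
\end{equation}
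The inner integral is a smooth function of $\theta$ with values in $\mathscr S(\R_v)$, and it vanishes at $\theta=0$. Its even part is therefore $O(\theta^2)$, and the limit exists in $\mathscr S(\R_v)$.

\subsection{Weak solutions}\label{weak}
Let $W^{-1}F\in L^2_T$. A function $u\in L^\infty_T$ is a weak solution of \eqref{lin} if
$$\int_0^T\big(u,(-\partial_t-v\partial_x+\cK)\varphi\big)\,dt=(\uin,\varphi(0))+\int_0^T(F,\varphi)\,dt$$
for all $\varphi\in C_0^\infty((-\infty,T),\mathscr S(\R^2))$, where the pairing extends that of $L^2(\R^2)$. A weak solution of \eqref{kac} is the case $F=\Gamma(u,u)$, which is admissible by \eqref{bil0}.

Testing with $\varphi=\chi(t)\phi(x)\psi_n(v)$ shows that the $n$-th equation of \eqref{system}, integrated in time, holds in $L^2(\R_\xi)$, with $a_n=\uin_n$. After a change on a null set, $(u_n(\cdot,\xi))_{n\ge0}$ thus solves \eqref{system} for almost every $\xi$. Conversely, \eqref{system} gives the identity above when $\varphi$ has finitely many Hermite modes. The general case follows because the Hermite series in $v$ of $\varphi$ and $\partial_t\varphi$ converge in $\mathscr S(\R^2)$, uniformly in $t$.

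\begin{thebibliography}{99}

\bibitem{Al} R. Alexandre, \textit{Fractional order kinetic equations and hypoellipticity}, arXiv:1102.2161

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, \textit{Regularizing effect and local existence for the non-cutoff Boltzmann equation}, Arch. Ration. Mech. Anal. 198 (2010), 39-123

\bibitem{Bou} F. Bouchut, \textit{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002), 1135-1159

\bibitem{CCX} X. Cai, H. Cao, C.-J. Xu, \textit{Sharp regularizing effect of the Cauchy problem for the inhomogeneous non-cutoff Kac equation}, arXiv:2512.08380

\bibitem{CLXX} H. Cao, H.-G. Li, C.-J. Xu, J. Xu, \textit{The Cauchy problem for the inhomogeneous non-cutoff Kac equation in critical Besov space}, arXiv:1902.06699

\bibitem{CHLZ} H. Chen, X. Hu, W.-X. Li, J. Zhan, \textit{Gevrey smoothing effect for the spatially inhomogeneous Boltzmann equations without cut-off}, arXiv:1805.12543

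\bibitem{CLX} J.-L. Chen, W.-X. Li, C.-J. Xu, \textit{Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025), 933-970

\bibitem{D95} L. Desvillettes, \textit{About the regularizing properties of the non-cut-off Kac equation}, Comm. Math. Phys. 168 (1995), 417-440

\bibitem{FT} C. Foias, R. Temam, \textit{Gevrey class regularity for the solutions of the Navier-Stokes equations}, J. Funct. Anal. 87 (1989), 359-369

\bibitem{Gru} F. A. Gr\"unbaum, \textit{Linearization for the Boltzmann equation}, Trans. Amer. Math. Soc. 165 (1972), 425-449

\bibitem{HP} F. H\'erau, K. Pravda-Starov, \textit{Anisotropic hypoelliptic estimates for Landau-type operators}, J. Math. Pures Appl. 95 (2011), 513-552

\bibitem{Kac} M. Kac, \textit{Foundations of kinetic theory}, Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability, vol. III, University of California Press (1956), 171-197

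\bibitem{LX} N. Lekrine, C.-J. Xu, \textit{Gevrey regularizing effect of the Cauchy problem for non-cutoff homogeneous Kac's equation}, Kinet. Relat. Models 2 (2009), 647-666

\bibitem{LR} P. G. Lemari\'e-Rieusset, \textit{Une remarque sur l'analyticit\'e des solutions milds des \'equations de Navier-Stokes dans $\R^3$}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 183-186

\bibitem{LMPX3} N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, \textit{Gelfand-Shilov smoothing properties of the radially symmetric spatially homogeneous Boltzmann equation without angular cutoff}, J. Differential Equations 256 (2014), 797-831

\bibitem{LMPX} N. Lerner, Y. Morimoto, K. Pravda-Starov, C.-J. Xu, \textit{Gelfand-Shilov and Gevrey smoothing effect for the spatially inhomogeneous non-cutoff Kac equation}, J. Funct. Anal. 269 (2015), 459-535; arXiv:1409.4968

\bibitem{LLW} W.-X. Li, L. Liu, H. Wang, \textit{On the radius of analyticity and Gevrey regularity for the Boltzmann equation}, arXiv:2601.13560

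\bibitem{PD} J. T. Parker, P. J. Dellar, \textit{Fourier-Hermite spectral representation for the Vlasov-Poisson system in the weakly collisional limit}, arXiv:1407.1932

\bibitem{Vil} C. Villani, \textit{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no. 950

\bibitem{ZS} A. Zocco, A. A. Schekochihin, \textit{Reduced fluid-kinetic equations for low-frequency dynamics, magnetic reconnection, and electron heating in low-beta plasmas}, Phys. Plasmas 18 (2011), 102309

\end{thebibliography}
\end{document}
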